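\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{que}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\rk}{\operatorname{r}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[The rank problem for graphs of free-abelian groups]{The rank problem for graphs of free-abelian groups and coherent right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

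\begin{abstract}
We show that the minimal number of generators of the fundamental group of a finite graph of free-abelian groups is not computable, already for vertex groups of rank at most three. Our examples are subgroups of a single coherent right-angled Artin group on eight generators. In this group one can solve the membership problem and present every finitely generated subgroup, but no algorithm finds the rank of such a subgroup, even up to a bounded additive error. The proof combines a formula for the rank of a graph of abelian groups with a reduction from Hilbert's tenth problem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{rank} $\rk(G)$ of a group $G$ is the least number of elements that generate it. The \emph{rank problem} for a class of finitely presented groups asks for an algorithm computing $\rk(G)$ from a presentation of a member $G$ of the class. Morphisms will act on the right. Graphs are finite, connected and taken in the sense of Serre: an edge $e$ has an initial vertex $\iota e$, a terminal vertex $\tau e$ and an inverse $\bar e\neq e$. The first Betti number of a graph $\Gamma$ is denoted by $\beta(\Gamma)$. A \emph{graph of abelian groups} $\A$ over $\Gamma$ consists of finitely generated abelian groups $A_v$ and $A_e=A_{\bar e}$, attached to vertices and edges, and monomorphisms $\alpha_e\colon A_e\to A_{\iota e}$; we put $\omega_e=\alpha_{\bar e}$.

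Baumslag--Miller--Short~\cite{BMS} proved that the rank problem is unsolvable for hyperbolic groups. Their argument uses the Rips construction, and what cannot be decided there is whether two specified elements generate the group. So, in their examples, the difficulty comes from the membership problem. In the positive direction, Kapovich--Weidmann solved the rank problem for two classes with solvable membership problem: torsion-free locally quasiconvex hyperbolic groups~\cite{KW1}, and torsion-free hyperbolic Kleinian groups~\cite{KW2}. Graphs of free-abelian groups, called generalized Baumslag--Solitar groups of variable rank in~\cite{Be}, form another such class. The results closest to ours are the following.

\begin{thm}\label{known}
Let $G$ be the fundamental group of a graph of abelian groups.
\begin{itemize}
\item[(i)] (Kapovich--Weidmann--Myasnikov, \cite{KWM}): given a finite subset $S\subseteq G$, one can decide membership in $\langle S\rangle$ and compute a finite presentation for $\langle S\rangle$;
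\item[(ii)] (Levitt, \cite{L}): if all vertex and edge groups are infinite cyclic, then $\rk(G)$ is computable;
\item[(iii)] (Levitt--Metaftsis, \cite{LM}; Lin--Wu, \cite{LW}): for $G=\Z^d\rtimes\Z$, one can decide whether $\rk(G)=2$, and whether $\rk(G)=d+1$.
\end{itemize}
\end{thm}

These results leave two problems open. Is the rank problem solvable for graphs of free-abelian groups? And can the algorithm in (i) be made to return a generating set of minimal size for $\langle S\rangle$, at least when $G$ is a coherent right-angled Artin group? The first one is asked in~\cite{LM} for the groups in~(iii); we have not seen either of them posed in print in this generality. Here we answer both in the negative. The first step is to translate the rank into linear algebra.

\begin{dfn}
A \emph{system} in $\A$ is a family $B=(B_v)$ of subgroups $B_v\leqslant A_v$, one for each vertex. It is \emph{full} if $B_v=A_v$ for every $v$. It is \emph{closed} if, for every edge $e$ and every $c\in A_e$,
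 $$
c\alpha_e\in B_{\iota e}\quad\Longleftrightarrow\quad c\omega_e\in B_{\tau e}.
 $$
A \emph{seed at $v$} is an element of $A_v$, regarded as sitting at the vertex $v$. The \emph{closure} of a set of seeds is the intersection of all closed systems containing them; it is again closed. We denote by $\mu(\A)$ the least cardinal of a set of seeds with full closure.
\end{dfn}

In Section~\ref{formula} we prove the following formula. It extends the one found by Levitt for cyclic vertex groups~\cite[Thm.~1.1]{L}.

\begin{thm}\label{mainI}
Let $\A$ be a graph of abelian groups over $\Gamma$, with fundamental group $G$. Then $\rk(G)=\beta(\Gamma)+\mu(\A)$.
\end{thm}

In Section~\ref{lattices} we embed certain graphs of free-abelian groups into the right-angled Artin groups
 $$
R_N=\langle z_1,\ldots ,z_N,\,x_1,\ldots ,x_N \mid z_iz_j=z_jz_i,\ \ x_iz_j=z_jx_i\ \ (i\neq j)\rangle .
 $$
The defining graph of $R_N$ is chordal, so $R_N$ is coherent by Droms~\cite{D}. Moreover, $R_N$ is a multiple HNN extension of $\Z^N$, so Theorem~\ref{known}~(i) applies to it. The defining graph of $R_4$ is a tetrahedron with a cone over each of its four faces. After some arithmetic preparation in Section~\ref{dioph}, we prove our main result in Section~\ref{unsolv}:

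\begin{thm}\label{mainII}
Let $\K\subseteq\N$ be recursively enumerable and let $\gamma\geqslant 1$ be an integer. There exist an integer $\kappa$ and an algorithm which, on input $\nu\in\N$, outputs a graph of free-abelian groups, with vertex groups of rank at most $3$ and edge groups of rank at most $2$, together with an embedding of its fundamental group $H_\nu$ into $R_4$, in such a way that
\begin{itemize}
\item[(i)] if $\nu\in\K$ then $\rk(H_\nu)\leqslant\kappa$;
\item[(ii)] if $\nu\notin\K$ then $\rk(H_\nu)\geqslant\kappa+\gamma$.
\end{itemize}
\end{thm}

Choosing $\K$ non-recursive and $\gamma$ large, and noting that $R_4\leqslant R_N$ for $N\geqslant4$, we obtain:

\begin{cor}
The rank problem is unsolvable for graphs of free-abelian groups of rank at most $3$. For $N\geqslant 4$, no algorithm computes the rank of the finitely generated subgroups of $R_N$, or approximates it within a bounded additive error. In both settings there is a fixed $\kappa$ for which being $\kappa$-generated is undecidable. \qed
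\end{cor}

Thus one can decide whether any given tuple generates $H_\nu$, but not whether some $\kappa$-tuple does. We know of no earlier class of groups separating these two problems.

Let us indicate the origin of the tools. Theorem~\ref{mainI} is proved by folding, a method going back to Stallings~\cite{St} and used by Levitt in the form given by Dunwoody~\cite{Du}; our labelled graphs are a simplified version of those in~\cite{KWM}. Encoding arithmetic by incidences of points and lines is von Staudt's classical idea; see~\cite{Stu} for its use with Hilbert's tenth problem. What has to be added here is control over generators, which may be placed anywhere in the graph: we force them to sit at prescribed vertices and to represent integers.

Our construction needs edge groups of infinite index and vertex groups of rank three. In particular, it says nothing about the groups $\Z^d\rtimes\Z$, nor about the following:

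\begin{que}
Is the rank problem solvable for graphs of free-abelian groups of rank at most $2$? Or when all edge groups have finite index in the adjacent vertex groups? Is the rank of finitely generated subgroups computable in $R_3$?
\end{que}

It remains to record the facts we need from Bass--Serre theory. The \emph{path group} $\Pi$ of $\A$ is obtained from the free product of the $A_v$'s by adding a letter $t_e$ for each edge, with the relations $t_{\bar e}=t_e^{-1}$ and $t_e^{-1}(c\alpha_e)t_e=c\omega_e$, $c\in A_e$. The fundamental group $G$ is the quotient of $\Pi$ obtained by killing the letters $t_e$ in a fixed maximal tree of $\Gamma$. An \emph{$\A$-loop at $v$}, of length $l$, is a word $h_0t_{e_1}h_1\cdots t_{e_l}h_l$, where $e_1\cdots e_l$ is a closed path at $v$ and each $h_i$ lies in the group of the corresponding vertex. A \emph{pinch} is a subword $t_{\bar e}\,h\,t_e$ with $h\in A_e\alpha_e$; it can be removed using the relations.

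\begin{lemma}[{\cite[I.5.1, I.5.2]{Se}}]\label{serre}
For every vertex $v$, the $\A$-loops at $v$ represent a subgroup of $\Pi$ which projects isomorphically onto $G$. An $\A$-loop without pinches represents the trivial element only if $l=0$ and $h_0=1$. \qed
\end{lemma}

\section{The rank of a graph of abelian groups}\label{formula}

Throughout this section $\A$ is a graph of abelian groups over $\Gamma$. We write its vertex groups multiplicatively and regard them, as well as the letters $t_e$, inside the fundamental group $G$.

\begin{dfn}
A \emph{carrier} consists of:
\begin{itemize}
\item a graph $\Delta$ with a morphism to $\Gamma$, written $x\mapsto[x]$, $f\mapsto[f]$, which is onto on vertices;
\item a \emph{label} $a_f\in A_{[\iota f]}$ for each edge $f$ of $\Delta$;
\item a finite set of seeds $S$ of $\A$, whose closure we denote by $B$.
\end{itemize}
Its \emph{cost} is $\beta(\Delta)+|S|$. Put $\lambda_f=a_f\,t_{[f]}\,a_{\bar f}^{-1}\in G$, so that $\lambda_{\bar f}=\lambda_f^{-1}$. For a vertex $x$ of $\Delta$, let $G_x\leqslant G$ be the subgroup formed by the products
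 \begin{equation}\label{prod}
b_0\lambda_{f_1}b_1\cdots\lambda_{f_l}b_l ,
 \end{equation}
where $f_1\cdots f_l$ is a closed path at $x$, $b_0\in B_{[x]}$, and $b_i\in B_{[\tau f_i]}$ for $i\geqslant1$. These subgroups are conjugate to each other, and the carrier is \emph{total} if they are equal to $G$. The carrier is \emph{folded} if there are no two edges $f\neq f'$ with
 \begin{equation}\label{unfolded}
\iota f=\iota f',\qquad [f]=[f']=e,\qquad a_{f'}\in B_{\iota e}\cdot a_f\cdot (A_e\alpha_e).
 \end{equation}
\end{dfn}

\begin{lemma}\label{fold}
If a total carrier is not folded, then there is a total carrier with fewer edges and no greater cost.
\end{lemma}

\begin{proof}
Take $f\neq f'$ as in~\eqref{unfolded}, say $a_{f'}=b\,a_f\,(c\alpha_e)$. Note that $f'\neq\bar f$, because $[\bar f]=\bar e\neq e$. Replace the labels of $f'$ and $\bar f'$ by $a_f$ and $a_{\bar f'}(c\omega_e)^{-1}$, respectively. This changes $\lambda_{f'}$ into $b^{-1}\lambda_{f'}$, and so it does not affect the groups $G_x$. Hence we may assume $a_{f'}=a_f$. Then $\lambda_{f'}=\lambda_f\,s$, where $s=a_{\bar f}\,a_{\bar f'}^{-1}\in A_{\tau e}$.

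Suppose $\tau f=\tau f'$. Delete $f'$ and $\bar f'$, and add $s$ to $S$ as a seed at $\tau e$. The graph remains connected, its Betti number drops by one, and every product~\eqref{prod} can still be written in the new carrier. So the new carrier is total and the cost has not increased.

Suppose now $y=\tau f'\neq\tau f$. Multiply by $s$ the labels of all the edges starting at $y$. For an edge $g$ of $\Delta$, this multiplies $\lambda_g$ by $s$ on the left if $\iota g=y$, and by $s^{-1}$ on the right if $\tau g=y$. Since $s$ commutes with $B_{[y]}$, the group $G_{\tau f}$ does not change. We still have $a_f=a_{f'}$, and now also $a_{\bar f}=a_{\bar f'}$. So we can identify $f$ with $f'$, $\bar f$ with $\bar f'$, and $\tau f$ with $\tau f'$. The Betti number is preserved, and closed paths map to closed paths with the same labels. Thus the new carrier is total and has the same cost.
\end{proof}

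\begin{lemma}\label{full}
In a total folded carrier, $B$ is full and $\beta(\Delta)\geqslant\beta(\Gamma)$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $\Gamma$, let $a\in A_v$, and choose $x$ with $[x]=v$. Write $a\in G_x$ in the form~\eqref{prod} with $l$ minimal, and suppose $l\geqslant1$. Expanding the $\lambda_{f_i}$'s and multiplying by $a^{-1}$, we get an $\A$-loop of length $l$ representing $1$. By Lemma~\ref{serre} it contains a pinch. That is, for some $i$, putting $f=f_{i+1}$ and $e=[f]$, we have
 $$
[\bar f_i]=e\qquad\text{and}\qquad a_{\bar f_i}^{-1}\,b_i\,a_{f}\in A_e\alpha_e .
 $$
The carrier being folded, $\bar f_i=f$. Since vertex groups are abelian, it follows that $b_i=c\alpha_e$ for some $c\in A_e$, and that $\lambda_{f_i}b_i\lambda_{f_{i+1}}=\lambda_f^{-1}(c\alpha_e)\lambda_f=c\omega_e$. This element lies in $B_{\tau e}$ because $B$ is closed. So the product can be shortened, a contradiction. Therefore $l=0$ and $a\in B_v$.

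For the second assertion, killing all vertex groups maps $G=G_x$ onto a free group of rank $\beta(\Gamma)$. By~\eqref{prod}, this group is a quotient of the fundamental group of the graph $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainI}]
Take $\mu(\A)$ seeds with full closure. Let $H\leqslant G$ be generated by them and by $\beta(\Gamma)$ letters $t_e$, one for each pair $\{e,\bar e\}$ outside the maximal tree. Then $H$ contains every $t_e$, so the system $(H\cap A_v)$ is closed. It contains the seeds, hence it is full and $H=G$. This gives $\rk(G)\leqslant\beta(\Gamma)+\mu(\A)$.

The other inequality is clear if $G$ is trivial or $\Gamma$ has no edges. Otherwise, represent $\rk(G)$ generators of $G$ by $\A$-loops at a common vertex. Inserting subwords $t_et_{\bar e}$, we may assume that each of them has positive length and visits all vertices. Let $\Delta$ be a wedge of $\rk(G)$ circles. Subdivide the circle corresponding to $h_0t_{e_1}h_1\cdots t_{e_l}h_l$ into edges $f_1,\ldots,f_l$ with $[f_i]=e_i$, and put
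 $$
a_{f_i}=h_{i-1}\quad(1\leqslant i\leqslant l),\qquad a_{\bar f_i}=1\quad (1\leqslant i<l),\qquad a_{\bar f_l}=h_l^{-1}.
 $$
With $S=\emptyset$, this is a total carrier of cost $\rk(G)$. By Lemma~\ref{fold}, there is a total folded carrier of cost at most $\rk(G)$. By Lemma~\ref{full}, its cost is at least $\beta(\Gamma)+\mu(\A)$.
\end{proof}

\begin{ex}
If the vertex groups are cyclic, each seed can be replaced by a generator of its vertex group, so there are only finitely many sets of seeds to consider. For $\Z^d\rtimes_\varphi\Z$, the closed systems are the subgroups $B\leqslant\Z^d$ with $B\varphi=B$. Hence $\mu$ is the least number of $\varphi$-orbits generating $\Z^d$ (compare~\cite{LW}), and the seeds already range over an infinite set.
\end{ex}

\section{Graphs of lattices inside $R_N$}\label{lattices}

Identify $\langle z_1,\ldots,z_N\rangle\leqslant R_N$ with $\Z^N$. For $\emptyset\neq I\subseteq\{1,\ldots,N\}$, let $C_I\leqslant\Z^N$ be the subgroup of those vectors whose coordinates in $I$ vanish. Then $R_N$ is the HNN extension of $\Z^N$ with stable letters $x_1,\ldots,x_N$, where $x_i$ centralizes $C_{\{i\}}$.

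\begin{dfn}
A \emph{graph of lattices in $\Z^N$} is a graph of abelian groups whose vertex groups are subgroups of $\Z^N$, whose edge morphisms are inclusions, and where each edge $e$ comes with a non-empty set $I_e=I_{\bar e}\subseteq\{1,\ldots,N\}$ such that
 $$
A_e=A_{\iota e}\cap C_{I_e}=A_{\tau e}\cap C_{I_e}.
 $$
\end{dfn}

\begin{prop}\label{embed}
The fundamental group of a graph of lattices in $\Z^N$ embeds in $R_N$, and an embedding can be computed.
\end{prop}

\begin{proof}
Choose one edge from each pair $\{e,\bar e\}$, call them $e_1,e_2,\ldots$, and write $I_j=I_{e_j}$. Let $u_j$ be the product of the letters $x_i$, $i\in I_j$, in increasing order. Put
 $$
z=z_1\cdots z_N,\qquad w_j=u_j\,z^j\,u_j\,z^j\,u_j .
 $$
Since $w_j$ centralizes $C_{I_j}\geqslant A_{e_j}$, the inclusions $A_v\leqslant\Z^N$ and the assignment $t_{e_j}\mapsto w_j$ define a morphism $\Pi\to R_N$. It is injective on each vertex group. By Lemma~\ref{serre}, it suffices to see that an $\A$-loop of positive length without pinches has non-trivial image.

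This image is a word $h_0w_{j_1}^{\pm1}h_1\cdots w_{j_l}^{\pm1}h_l$ with $h_i\in\Z^N$. By Britton's Lemma, it is enough to rewrite it as a word which involves some stable letter and has no \emph{cancelling pair}, meaning a subword $x_i^{\mp1}hx_i^{\pm1}$ with $h\in C_{\{i\}}$. All the stable letters in $w_j$ are positive. So cancelling pairs can only occur at junctions $w_j^{-1}hw_k$ or $w_jhw_k^{-1}$. At such a junction, if $j=k$ then $h\notin C_{I_j}$, because the $\A$-loop has no pinches.

Consider a junction of the first type,
 $$
\cdots u_j^{-1}z^{-j}\,\big(u_j^{-1}\,h\,u_k\big)\,z^k u_k\cdots .
 $$
Let $u$ be the longest common prefix of $u_j$ and $u_k$ all of whose letters $x_i$ satisfy $h\in C_{\{i\}}$. Write $u_j=uu'$ and $u_k=uu''$, and replace the bracket by the equal element $(u')^{-1}hu''$. No cancelling pair is left at this junction:
\begin{itemize}
\item If $u'$ and $u''$ are both non-empty, this is the maximality of $u$.
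\item If exactly one of them is empty, the two stable letters now facing each other come from the first letter of $u$ and the first letter of the non-empty one. These are different, since neither $u_j$ nor $u_k$ repeats a letter.
\item If both are empty, then $I_j=I_k$ and $h\in C_{I_j}$, so $j\neq k$. The element between the two facing letters is $z^{k-j}h$, whose $i$-th coordinate is $k-j\neq0$ for every $i\in I_j$.
\end{itemize}
Junctions of the second type are treated in the same way, with suffixes instead of prefixes. These modifications only affect the first and last of the three copies of $u_j^{\pm1}$ in each $w_j^{\pm1}$. Hence they are independent of each other, and the middle copies survive, as required.
\end{proof}

\section{A normal form for Diophantine equations}\label{dioph}

Our graphs will only be able to perform the operations $a\mapsto1-a$ and $(a,b)\mapsto ab$, the second one with $b\neq0$. We now check that this is enough.

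\begin{dfn}
A \emph{special problem} $\Sigma$ in integer unknowns $X_1,\ldots,X_n$ consists of a congruence $X_i\equiv\rho_i\pmod{q_i}$ for each $i$, where $q_i>1$ is a power of $3$, and a non-empty finite list of equations, each of the form
 $$
X_i+X_j=1,\qquad\text{or}\qquad X_iX_j=X_k\ \ \text{with}\ \ 3\nmid\rho_j .
 $$
The indices $i,j,k$ need not be distinct.
\end{dfn}

\begin{lemma}\label{special}
Let $\K\subseteq\N$ be recursively enumerable. There is a computable sequence of special problems $\Sigma_\nu$, $\nu\in\N$, differing only in the congruence imposed on $X_1$, such that $\Sigma_\nu$ has a solution if and only if $\nu\in\K$.
\end{lemma}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich Theorem~\cite{M}, every recursively enumerable set of integers is the set of first coordinates of the integer zeros of some polynomial over $\Z$. Take such a polynomial $F(Y_1,\ldots,Y_p)$ for the set $\{3^\nu\mid\nu\in\K\}$, and put $X_i=3Y_i$. The polynomial $3^{1+\deg F}F(X_1/3,\ldots,X_p/3)$ has integer coefficients, and its constant term is a multiple of $3$. So $F=0$ can be written as an equality between two expressions built from the $X_i$'s and the constant $3$ by sums and products. Introducing a new unknown for each intermediate result, we get finitely many equations of the types
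 $$
x+y=z,\qquad xy=z,\qquad x=3,
 $$
in unknowns ranging over $3\Z$.

From now on, every unknown has a prescribed residue modulo $3$. Call a \emph{term} any expression built from unknowns by the operations $a\mapsto1-a$ and $(a,b)\mapsto a\cdot b$, the latter being allowed only when $b\not\equiv0\pmod 3$; this makes sense because each term has a determined residue. An equality between two terms with the same residue, not both single unknowns, can be turned into equations of the two special forms. Indeed, introduce an unknown for each compound subterm, with the residue of that subterm, and let one and the same unknown stand for both sides. So it suffices to express the three types above by such equalities.

\emph{Sums.} Put $a=x$, $b=1-z$ and $c=1-y$, so that $a\equiv0$ and $b\equiv c\equiv1\pmod3$. Then $x+y=z$ is equivalent to $a+b=c$. Since $c\neq0$, this is in turn equivalent to
 $$
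(1-b\cdot c)\cdot(1-a\cdot c)=1-\big((1-a\cdot b)\cdot c\big)\cdot c,
 $$
as observed by J. Robinson~\cite{R}; the difference of the two sides is $c(c-a-b)$. All second factors here are congruent to $1$, and both sides are congruent to $0$.

\emph{Products.} With two new unknowns $s,w\in3\Z$, replace $xy=z$ by the equality of terms $(1-x)\cdot(1-y)=1-w$, together with the sums $x+y=s$ and $w+z=s$, which we already know how to express.

\emph{The constant.} With two new unknowns $u\equiv1$ and $w\equiv-1\pmod3$, the equalities $u\cdot u=u$ and $w\cdot w=u$ say that $u=1$ and $w=-1$. Then $x=3$ becomes $x=1-(1-w)\cdot w$.

We have obtained a special problem, with all moduli equal to $3$, in whose solutions $X_1$ takes exactly the values $3^{\nu+1}$, $\nu\in\K$. To get $\Sigma_\nu$, replace the congruence $X_1\equiv0\pmod3$ by $X_1\equiv3^{\nu+1}\pmod{3^{\nu+2}}$. The only power of $3$ satisfying it is $3^{\nu+1}$.
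\end{proof}

\section{Unsolvability of the rank problem}\label{unsolv}

Fix a special problem $\Sigma$, with unknowns $X_1,\ldots,X_n$ and equations $E_1,\ldots,E_m$. We associate with it a graph of abelian groups $\A(\Sigma)$. All its groups will be subgroups of $\Q^3$, written additively, and all edge morphisms will be inclusions. So a system $B$ is closed when $B_{\iota e}\cap A_e=B_{\tau e}\cap A_e$ for every edge $e$.

Let $P_1,P_2,P_3,P_4\leqslant\Z^3$ be the planes of integer vectors $y=(y_1,y_2,y_3)$ given by
 $$
P_1:\ y_1=0,\qquad P_2:\ y_2=0,\qquad P_3:\ y_3=0,\qquad P_4:\ y_1+y_2+y_3=0 .
 $$
Every edge group will be one of these four planes, or one of the six lines in which two of them meet. For each unknown $X_i$, consider the lattice
 $$
L_i=\Z^3+\Z\,\theta_i,\qquad\text{where}\quad \theta_i=\frac{1}{q_i}(2,-\rho_i,-1),
 $$
and define the \emph{height} of $y\in L_i$ as the integer $\hgt(y)=q_i(y_1+y_3)$.

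\begin{obs}\label{height}
Every $y\in L_i$ satisfies $y\equiv\hgt(y)\,\theta_i\pmod{\Z^3}$. If one of $y_1$, $y_3$, $y_1+y_3$ is zero, then $y\in\Z^3$.
\end{obs}

\begin{proof}
Write $y\equiv k\theta_i\pmod{\Z^3}$. Then $\hgt(y)\equiv k\pmod{q_i}$, and $q_i\theta_i\in\Z^3$. Modulo $\Z$, the numbers $y_1$, $y_3$, $y_1+y_3$ are $2k/q_i$, $-k/q_i$, $k/q_i$. As $q_i$ is odd, if one of them vanishes then $q_i$ divides $k$.
\end{proof}

The graph $\A(\Sigma)$ has a base vertex $o$, seven vertices $v_{i,1},\ldots,v_{i,7}$ for each unknown, a vertex $w_l$ for each equation, and an additional vertex $w'_l$ if $E_l$ is multiplicative. The group at $v_{i,1}$ is $L_i$, and all the others are $\Z^3$. The edges are listed in the second column of the table below, where ``$v$ along $A$'' means an edge to $v$ with edge group $A$. The last two columns depend on integers $a_1,\ldots,a_n$ and will only be used in the proofs.
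{\small
 $$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c}
v & \text{joined to} & \xi_v & \text{vectors}\\ \hline
\multicolumn{4}{l}{\text{for each unknown } X_i:}\\ \hline
v_{i,1} & o \text{ along }\langle(1,0,-1)\rangle & (a_i,1,a_i) & (1,-a_i,0),\ (0,-a_i,1)\\
v_{i,2} & v_{i,1}\text{ along }P_3,\ \ v_{i,1}\text{ along }P_1 & (a_i,1,a_i) & (1,0,-1)\\
v_{i,3} & v_{i,1}\text{ along }P_1,\ \ v_{i,2}\text{ along }\langle(1,0,-1)\rangle & (a_i,1,a_i) & (1,-a_i,0)\\
v_{i,4} & v_{i,3}\text{ along }P_3,\ \ o\text{ along }\langle(0,1,-1)\rangle & (a_i,1,1) & (1,0,-a_i)\\
v_{i,5} & v_{i,4}\text{ along }P_2,\ \ o\text{ along }\langle(1,-1,0)\rangle & (a_i,a_i,1) & (0,1,-a_i)\\
v_{i,6} & v_{i,3}\text{ along }P_3,\ \ o\text{ along }\langle(0,0,1)\rangle & (a_i,1,0) & (1,-a_i,a_i-1)\\
v_{i,7} & v_{i,6}\text{ along }P_4,\ \ o\text{ along }\langle(0,1,0)\rangle & (1-a_i,0,1) & (1,0,a_i-1)\\ \hline
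\multicolumn{4}{l}{\text{if } E_l \text{ is } X_iX_j=X_k:}\\ \hline
w'_l & v_{i,3}\text{ along }P_3,\ \ v_{j,5}\text{ along }P_1 & (a_ia_j,a_j,1) & (1,0,-a_ia_j)\\
w_l & w'_l\text{ along }P_2,\ \ v_{k,5}\text{ along }P_1 & (a_ia_j,a_k,1) & (1,-1,a_k-a_ia_j)\\ \hline
\multicolumn{4}{l}{\text{if } E_l \text{ is } X_i+X_j=1:}\\ \hline
w_l & v_{i,7}\text{ along }P_2,\ \ v_{j,5}\text{ along }P_1 & (1-a_i,a_j,1) & (1,-1,a_i+a_j-1)
\end{array}
 $$
}

To finish the construction, add vertices $g_1,\ldots,g_m$, all with group $P_3$. Let $D=\langle(1,-1,0)\rangle$, and let $D_0,\ldots,D_m$ alternate between the lines $\langle(1,0,0)\rangle$ and $\langle(0,1,0)\rangle$, ending with $D_m=\langle(0,1,0)\rangle$. Join
\begin{itemize}
\item $g_l$ to $w_l$ along $D$, for $1\leqslant l\leqslant m$;
\item $o$ to $g_1$ along $D_0$, and $g_l$ to $g_{l+1}$ along $D_l$, for $1\leqslant l<m$;
\item $g_m$ to $v_{i,3}$ along $D_m$, for $1\leqslant i\leqslant n$.
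\end{itemize}

The roles of the vertices are as follows. A seed at $v_{i,1}$ proposes a rational value for $X_i$, and the vertices $v_{i,2}$, $v_{i,3}$ force it to be an integer. The vertex $w_l$ produces the line $D$ when $E_l$ holds. If this happens for all $l$, the chain of the $g_l$'s releases the vector $(0,1,0)$, and then all the vertex groups get filled.

Let us say that a set of seeds \emph{fills} $\A(\Sigma)$ if the only closed system $B$ which contains them and satisfies $B_o=\Z^3$ is the full one.

\begin{claim}\label{key}
The problem $\Sigma$ has a solution if and only if some set of at most $n$ seeds fills $\A(\Sigma)$.
\end{claim}

We first deduce the main theorem from the claim.

\begin{proof}[Proof of Theorem~\ref{mainII}]
Let $\Sigma_\nu$ be given by Lemma~\ref{special}, and put $s=\gamma+3$. Let $\A_\nu$ be obtained from $s$ copies of $\A(\Sigma_\nu)$ by identifying their base vertices, and let $H_\nu$ be its fundamental group. Neither the underlying graph $\Gamma$ nor the number $n$ of unknowns depends on $\nu$. Define $\kappa=\beta(\Gamma)+sn+3$.

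Let $q$ be the largest of the moduli $q_i$. The injective linear map
 $$
y\mapsto q\,(y_1,\,y_2,\,y_3,\,y_1+y_2+y_3)
 $$
sends all vertex groups into $\Z^4$, and each $P_j$ into $C_{\{j\}}$. Each edge group is defined inside $\Z^3$ by the vanishing of one or two of these four coordinates, and the same equations define it inside both adjacent vertex groups. This is clear for the vertex groups $\Z^3$ and $P_3$. For $L_i$, whose edge groups are $P_1$, $P_3$ and $P_2\cap P_4$, it follows from Observation~\ref{height}. Hence $\A_\nu$ becomes a graph of lattices in $\Z^4$, and Proposition~\ref{embed} provides the embedding of $H_\nu$ into $R_4$.

\emph{(i).} If $\nu\in\K$, take three seeds generating $A_o$ and, in each copy, the seeds given by Claim~\ref{key}. Their closure is full, so $\mu(\A_\nu)\leqslant sn+3$. By Theorem~\ref{mainI}, $\rk(H_\nu)\leqslant\kappa$.

\emph{(ii).} Let $\nu\notin\K$, and let $S$ be a set of seeds of $\A_\nu$ with full closure. Suppose that one of the copies has at most $n$ seeds of $S$ away from $o$. By Claim~\ref{key}, they lie in a closed system $B$ of that copy which is not full and has $B_o=\Z^3$. Extending $B$ by the whole vertex groups in the other copies, we get a closed system of $\A_\nu$ which contains $S$ and is not full, a contradiction. Therefore $\mu(\A_\nu)\geqslant s(n+1)$, and Theorem~\ref{mainI} gives $\rk(H_\nu)\geqslant\beta(\Gamma)+sn+s=\kappa+\gamma$.
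\end{proof}

The proof of Claim~\ref{key} is divided into three lemmas. In the first one we follow the vectors through the graph.

\begin{lemma}\label{forward}
If $(a_1,\ldots,a_n)$ is a solution of $\Sigma$, then the seeds $u_i=\frac{1}{q_i}(2,-a_i,-1)$ at $v_{i,1}$, $i=1,\ldots,n$, fill $\A(\Sigma)$.
\end{lemma}

\begin{proof}
Since $a_i\equiv\rho_i\pmod{q_i}$, we have $u_i\equiv\theta_i\pmod{\Z^3}$, so $u_i\in L_i$. Let $B$ be a closed system containing these seeds, with $B_o=\Z^3$. We go down the table and check that $B_v$ contains the vectors in the last column.

At $v_{i,1}$ they are $q_iu_i-(1,0,-1)$ and $q_iu_i-2(1,0,-1)$. In each of the other rows, the two edges listed deliver two vectors $y,y'$, in this order. Each of them is either the displayed generator of an edge group at $o$, or a vector from the last column of the neighbour's row which lies in the edge group. The new vector is $y+\lambda y'$, with the following values of $\lambda$:
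 $$
\begin{array}{c|cccccccc}
v & v_{i,2}&v_{i,3}&v_{i,4}&v_{i,5}&v_{i,6}&v_{i,7}&w'_l&w_l\\ \hline
\lambda & -1&1&a_i&-1&a_i-1&a_i&a_i&-1
\end{array}
 $$
Since all the equations hold, $B_{w_l}$ contains $(1,-1,0)$ for every $l$. So $D\leqslant B_{g_l}$. Now $D_0\leqslant B_{g_1}$, and $D_{l-1}+D=P_3\geqslant D_l$. By induction on $l$, we get $B_{g_l}=P_3$ for all $l$.

Consequently, $B_{v_{i,3}}$ contains $(0,1,0)$. It also contains $(1,-a_i,0)$ and $(0,-a_i,1)$, so it equals $\Z^3$. Then $B_{v_{i,1}}$ contains $P_1$, $(1,0,-1)$ and $u_i$, so it equals $L_i$. In each remaining row of the table, the two edge groups listed generate $\Z^3$. Going down the table a second time, we conclude that $B$ is full.
\end{proof}

The second lemma shows that $n$ filling seeds must have the shape we intend.

\begin{lemma}\label{shape}
Suppose that a set $S$ of at most $n$ seeds fills $\A(\Sigma)$. Then $S$ consists of exactly one seed $u_i$ at each vertex $v_{i,1}$, and $\hgt(u_i)=\pm1$.
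\end{lemma}

\begin{proof}
Fix $i$. The proper subgroup $\{y\in L_i\mid \hgt(y)\in3\Z\}$ contains $\Z^3$, and hence all the edge groups at $v_{i,1}$. Placing it at $v_{i,1}$, and the whole groups elsewhere, gives a closed system which is not full. So $S$ has a seed $u_i$ at $v_{i,1}$ whose height is not a multiple of $3$. As $|S|\leqslant n$, there are no other seeds.

Suppose that $d=|\hgt(u_i)|\geqslant2$ for some $i$. Define a system $B$ by
 $$
B_{v_{i,1}}=\{y\in L_i\mid \hgt(y)\in d\Z\},\qquad B_{v_{i,2}}=d\Z\times\Z\times d\Z,\qquad B_{v_{i,3}}=\Z\times\Z\times d\Z,
 $$
and $B_v=A_v$ elsewhere. Since $d$ is prime to $q_i$, an integer vector $y$ lies in $B_{v_{i,1}}$ if and only if $y_1+y_3\in d\Z$. We check the edges meeting these three vertices:
\begin{itemize}
\item all three subgroups meet $P_1$ in $0\times\Z\times d\Z$;
\item the first two meet $P_3$ in $d\Z\times\Z\times0$;
\item the last two meet $\langle(1,0,-1)\rangle$ in $\langle(d,0,-d)\rangle$;
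\item the group of the edge from $v_{i,1}$ to $o$ is contained in $B_{v_{i,1}}$;
\item the remaining edges at $v_{i,3}$ have groups $P_3$ or $D_m$, both contained in $B_{v_{i,3}}$.
\end{itemize}
So $B$ is closed. It contains $S$, has $B_o=\Z^3$, and is not full, a contradiction.
\end{proof}

The third lemma shows that the process stops when some equation fails. For a vertex $v$ in the table, write $\xi_v^\perp=\{y\in A_v\mid \xi_v\cdot y=0\}$, using the standard scalar product.

\begin{lemma}\label{block}
Suppose that the integers $a_1,\ldots,a_n$ satisfy the congruences of $\Sigma$ but not all of its equations. Then there is a closed system $B$ with $B_o=\Z^3$ and $B_v=\xi_v^\perp$ for every vertex $v$ in the table.
\end{lemma}

\begin{proof}
We start with the edges in the table. For each edge from $v$ to $o$, the displayed generator is orthogonal to $\xi_v$, so both ends contain the whole edge group. For each of the other edges, the two linear forms given by the $\xi$'s at its ends have the same restriction to the edge group, with two exceptions. On the edge from $v_{i,7}$ to $v_{i,6}$ they are opposite, because $\xi_{v_{i,6}}+\xi_{v_{i,7}}=(1,1,1)$ is orthogonal to $P_4$. On the edge from $w'_l$ to $v_{i,3}$ they differ by the factor $a_j$, which is non-zero because $3\nmid\rho_j$. In all cases, the two forms have the same kernel in the edge group.

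Next, $B_{w_l}\cap D$ equals $D$ if $E_l$ holds, and is trivial otherwise. Let $E_t$ be the first equation which fails, and define
 $$
B_{g_l}=P_3\quad(l<t),\qquad B_{g_t}=D_{t-1},\qquad B_{g_l}=B_{w_l}\cap D\quad(l>t).
 $$
Then $B_{g_l}\cap D=B_{w_l}\cap D$ for every $l$. For $l<t$, the subgroups at both ends of the edge with group $D_l$ contain $D_l$. For $l\geqslant t$, the subgroups at both ends of an edge with group $D_l$ meet it trivially; at the ends $v_{i,3}$ this holds because $(a_i,1,a_i)\cdot(0,1,0)\neq0$. Hence $B$ is closed.
\end{proof}

\begin{proof}[Proof of Claim~\ref{key}]
One implication is Lemma~\ref{forward}. For the other, suppose that a set of at most $n$ seeds fills $\A(\Sigma)$. By Lemma~\ref{shape}, after changing signs, it consists of one seed $u_i$ of height $1$ at each $v_{i,1}$. By Observation~\ref{height}, $u_i\equiv\theta_i\pmod{\Z^3}$. So the second coordinate of $u_i$ is $-a_i/q_i$, for an integer $a_i\equiv\rho_i\pmod{q_i}$. The other two coordinates add up to $1/q_i$, hence
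 $$
\xi_{v_{i,1}}\cdot u_i=(a_i,1,a_i)\cdot u_i=\frac{a_i}{q_i}-\frac{a_i}{q_i}=0 .
 $$
If $(a_1,\ldots,a_n)$ were not a solution of $\Sigma$, the closed system from Lemma~\ref{block} would contain all the seeds and have $B_o=\Z^3$, without being full. Therefore $(a_1,\ldots,a_n)$ is a solution.
\end{proof}

\begin{rem}
The edge morphisms of $\A_\nu$ are inclusions between lattices in Euclidean $3$-space. Gluing the corresponding flat tori and cylinders gives a compact non-positively curved complex of dimension $3$ with fundamental group $H_\nu$; see~\cite[Ch.~II.11]{BH}. So the groups in Theorem~\ref{mainII} are also $\mathrm{CAT}(0)$.
\end{rem}

\end{document}
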